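# Near-optimal Generation of Multipartite Continuous-variable Entanglement via a Single Atomic Spin Wave

Claude

*Autonomous unpublished manuscript*

We show that one atomic spin wave can prepare every pure Gaussian state of $N$ Stokes and anti-Stokes fields that the scattering selection rule allows, including universal cluster states. The preparation is exact and works for any initial state of the spin wave. We determine the minimum pump area for every such state to within a factor of four. For many entangled pairs with equal squeezing $r$, the squared minimum area per pair lies between $\pi r\tanh(\pi^2/4r)$ and $\pi r\coth(\pi^2/4r)$. This fixes the area to all orders in $r$, and to within 3% at 10 dB.

PACS numbers: 42.50.Gy, 03.67.Bg, 42.50.Dv, 02.30.Yy

Multicolor continuous-variable (CV) entanglement can be produced by coupling many optical fields to one long-lived material mode. Yang, Zhou, and Xiao proposed an atomic spin wave for this purpose, verified entanglement among up to three fields at a time, and argued that the scheme extends to any number [1,2]. An optomechanical analog has also been studied [3]. With fixed couplings, however, only one collective Stokes mode is excited, so the output holds at most one Einstein-Podolsky-Rosen (EPR) pair however many fields share it. Pulses that entangle one pair and then release the mediator are known, based on the Sørensen-Mølmer mechanism [4] or on Bogoliubov modes [5]. Cluster states can be built from such pulses with several mediators [6], or dissipatively with one [7]. Less is known about the cost. Rate bounds limit the growth of squeezing for two modes [8], and of the summed entanglement angles for fermions [9]. Routing of free particles through one vertex is understood up to constant factors [10]. Brockett's formula solves a related control problem exactly, but describes the present kind of system only to leading order near the identity [11]. To our knowledge, the cost of sending many pairs at finite squeezing through one mediator has not been determined.

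In this Letter, we drive the spin wave with frequency combs that create many EPR pairs at once. We then prove that no pulse shape can do much better. The proof rests on a phase of the covariance matrix that must advance by $\pi$ for each pair created.

The model is that of Ref. [1], with $n$ Stokes modes $a_j$, $m$ anti-Stokes modes $b_j$, and a bosonic spin wave $S$. We let the scattering fields depend on time:

$$H_I=\hbar\Big[\sum_j g_j(t)\,a_j^\dagger S^\dagger+\sum_j g'_j(t)\,b_j^\dagger S+\text{H.c.}\Big].$$

The couplings are bounded and piecewise continuous, and their phases absorb any detunings. The $N=n+m$ fields start in vacuum. The cost of a pulse is its area

$$L=\int_0^T\Big(\sum_j|g_j|^2+\sum_j|g'_j|^2\Big)^{1/2}dt .$$

At fixed total pump power $L$ measures the duration, and at fixed duration $L^2$ measures the least power required.

The Hamiltonian conserves $\sum a_j^\dagger a_j-\sum b_j^\dagger b_j-S^\dagger S$. If all modes start in vacuum and the fields end in a pure state, the spin wave therefore ends in vacuum and the fields are in

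$$|Z\rangle\propto\exp\Big(\sum_{j,l}Z_{jl}a_j^\dagger b_l^\dagger\Big)|0\rangle,\qquad \|Z\|<1 .$$

Write the nonzero singular values of $Z$ as $\tanh r_k$, with $r_1\ge\dots\ge r_R$. Then $|Z\rangle$ consists of $R$ two-mode squeezed pairs in orthonormal collective modes $(A_k,B_k)$. Let $L_{\min}$ be the infimum of the areas that prepare it from vacuum. We prove four statements.

(i) Every $|Z\rangle$ is produced exactly, for any initial spin state, by one pulse with

$$L^2=4\pi\sum_k\lceil k/2\rceil\sinh r_k. \tag{1}$$

(ii) Every pulse that produces $|Z\rangle$ from vacuum obeys, for all $\rho>0$,

$$L\ge\sum_k r_k,\qquad L^2\ge\pi\tanh\Big(\frac{\pi^2}{4\rho}\Big)\sum_k(2k-1)\min(r_k,\rho). \tag{2}$$

With $2k-1$ replaced by $2k-2$, these bounds also hold for any optical loss, any initial spin state, and mixed outputs, with $r_k$ as defined below.

(iii) $L_{\min}$ is less than four times the larger of the two lower bounds on $L$ in (2), taken at $\rho=1$.

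(iv) For $n=m=R$ and all $r_k=r$, the limit $\tau(r)=\lim_{R\to\infty}L_{\min}/R$ exists and satisfies

$$\pi r\tanh\frac{\pi^2}{4r}\;\le\;\tau(r)^2\;\le\;\pi r\coth\frac{\pi^2}{4r}. \tag{3}$$

The first bound in (2) is a rate bound of the familiar type [8,9]. The second bound and Eq. (3) are our main results.

We first construct the pulses. Let $\psi=(a_1^\dagger,\dots,a_n^\dagger,b_1,\dots,b_m,S)^T$, and let $s$ be the unit vector of the last entry. Place $u_j=ig_j^*$ in the Stokes entries of a vector $u$, and $v_j=-ig'_j$ in the anti-Stokes entries of a vector $v$. The Heisenberg equations are

$$\dot\psi=X\psi,\qquad X=(u+v)s^\dagger+s(u-v)^\dagger .$$

With $w=u+v$ and $J=\mathrm{diag}(-1_n,1_m,1)$, the field part obeys $\dot\psi_F=wS$, while $\dot S=-w^\dagger J\psi$ and $L=\int|w|\,dt$.

Choose units with $T=2\pi$. Give each pair a constant vector $w_k=u_k+v_k$, with $u_k$ along $A_k^\dagger$ and $v_k$ along $B_k$, and drive with

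$$w(t)=\sum_k w_k\,e^{i(\omega_k-\delta)t},\qquad L^2=4\pi^2\sum_k|w_k|^2 .$$

Setting $O_k=w_k^\dagger J\psi$ and $\sigma_k=|v_k|^2-|u_k|^2$, we obtain

$$\dot O_k=\sigma_ke^{i(\omega_k-\delta)t}S,\qquad \dot S=-\sum_ke^{-i(\omega_k-\delta)t}O_k. \tag{4}$$

For a balanced comb, take $\sigma_k=0$, $\delta=0$, and $\omega_k=1,-1,2,-2,\dots$. The $O_k$ are then constant, and

$$S(t)=S(0)-\sum_kO_k\frac{1-e^{-i\omega_kt}}{i\omega_k},\qquad \psi_F(2\pi)=\psi_F(0)+2\pi\sum_k\frac{w_kO_k}{i\omega_k}.$$

The spin wave returns to $S(0)$ and drops out of the fields. Each pair undergoes its own Bogoliubov transformation, whose off-diagonal element has modulus $2\pi|u_k||v_k|/|\omega_k|$. Setting this equal to $\sinh r_k$ gives the required squeezing, and the phase of $v_k$ sets the squeezing phase. Then $|w_k|^2=|\omega_k|\sinh r_k/\pi$, which proves (i). For one pair this is the pulse of Ref. [4]. The use of successive harmonics follows Ref. [11].

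Strong pairs are cheaper one at a time. To make $p$ of them, first swap $S$ with $B_p$, at area $\pi/2$. Then, for $k=1,\dots,p$, squeeze $S$ with $A_k$, at area $r_k$, and swap $S$ with $B_k$. The last swap restores the initial spin state, and the total area is

$$L=\sum_{k\le p}r_k+(p+1)\pi/2. \tag{5}$$

Use this sequence for the $p$ pairs with $r_k>1$, if there are any, and the balanced comb for the rest. Put $\Sigma=\sum_k(2k-1)\min(r_k,1)=p^2+\sum_{k>p}(2k-1)r_k$. The swaps cost at most $\pi p$, and the comb has $L^2\le4\pi\sinh(1)(\Sigma-p^2)$. By the Cauchy-Schwarz inequality,

$$L_{\min}\le\sum_kr_k+\sqrt{(\pi^2+4\pi\sinh1)\Sigma}\le\sum_kr_k+2.83\sqrt{\pi\tanh(\pi^2/4)\,\Sigma}.$$

Thus (iii) follows from (ii).

We next prove (ii). Let $V_{jl}=\langle\{\Delta\psi_j,\Delta\psi_l^\dagger\}\rangle$, so that $V=1$ in vacuum, and let $V_F$ be its field block. For any output, define the $r_k$ through the eigenvalues $e^{-2r_k}<1$ of $V_F$. For $|Z\rangle$ this agrees with the earlier definition, and $4e^{-2r_k}$ is the variance sum of Duan *et al.* [12] for pair $k$. Optical loss is described by a diagonal matrix $\kappa(t)\ge0$ with $\kappa s=0$:

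$$\dot V=XV+VX^\dagger-\tfrac12\{\kappa,V\}+\kappa. \tag{6}$$

Any initial spin state has $V(0)\ge1$, and (6) preserves matrix ordering. A larger $V(0)$ can only lower the final $r_k$, so it suffices to take $V(0)=1$.

For almost every $t$, the eigenvalues $\lambda$ of $V$, with suitable orthonormal eigenvectors $f$, obey

$$\dot\lambda=2\lambda f^\dagger(us^\dagger+su^\dagger)f+(1-\lambda)f^\dagger\kappa f .$$

The only negative eigenvalue of $us^\dagger+su^\dagger$ is $-|u|$. Hence $\sum_{\lambda<1}(-\tfrac12\ln\lambda)$ grows at a rate of at most $|u|$. Interlacing of the eigenvalues of $V_F$ and $V$ gives the first bound in (2).

For the second bound we adapt the Prüfer phase of oscillation theory [13]. For real $x$, put $\zeta=e^{2x}$, let $\mathcal N(x)$ count the eigenvalues of $V$ below $\zeta$, and define

$$c(x)=\frac{V+\zeta}{V-\zeta}\,s=\coth(\tfrac12\ln V-x)\,s,\qquad h=s^\dagger c,\qquad \theta=\pi\mathcal N+\arctan h .$$

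Suppose for now that no eigenvector of $V(t)$ is ever orthogonal to $s$. Every eigenvalue is then simple and is a pole of $h$. The jumps of $\pi\mathcal N$ and $\arctan h$ cancel, so $\theta$ is smooth in $x$ and $V$.

With $G=(V-\zeta)^{-1}$, we have $\dot h=-2\zeta\,s^\dagger G\dot VGs$, $Gs=(c-s)/2\zeta$, and $VGs=(c+s)/2$. Inserting (6) gives

$$\dot h=-2\,\mathrm{Re}\,(h\,u^\dagger c+v^\dagger c)+\tfrac12(1-e^{-2x})\,c^\dagger\kappa c .$$

Let $\chi(x)$ be bounded, odd, supported in $[-\rho,\rho]$, and nonpositive for $x>0$. Define $F=\int\chi\theta\,dx$. The loss term in $\dot h$ has the sign of $x$, so it can only decrease $F$. Therefore

$$\dot F\le-2\,\mathrm{Re}\,(u^\dagger\xi_1+v^\dagger\xi_2)\le2|w|\sqrt{|\xi_1|^2+|\xi_2|^2}, \tag{7}$$

where, with $\Pi=1-ss^\dagger$,

$$\xi_1=\Pi\int\frac{\chi\,h\,c}{1+h^2}\,dx,\qquad \xi_2=\Pi\int\frac{\chi\,c}{1+h^2}\,dx .$$

Let a prime denote evaluation at $x'$. The addition formula for $\coth$ gives

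$$c^\dagger\Pi c'=1-hh'+(h-h')\coth(x-x').$$

We multiply by $\chi\chi'(1+hh')/[(1+h^2)(1+h'^2)]$, substitute $h=\tan\theta$, and integrate:

$$|\xi_1|^2+|\xi_2|^2=\frac12\iint\chi\chi'\big[\cos2\theta+\cos2\theta'+\coth(x-x')\sin2(\theta-\theta')\big]dx\,dx' .$$

The two cosine terms vanish because $\int\chi=0$. The remainder is $\frac\pi2\langle f,\mathcal Hf\rangle$, where now $f=\chi e^{2i\theta}$ and

$$(\mathcal Hf)(x)=\frac1{\pi i}\,\mathrm{P}\!\int_{-\rho}^{\rho}f(y)\coth(y-x)\,dy .$$

This self-adjoint operator satisfies

$$\|\mathcal H\|\le\coth(\pi^2/4\rho), \tag{8}$$

as we show by the standard Riemann-Hilbert method (cf. Ref. [14]). It is a compact perturbation of the finite Hilbert transform, whose norm is at most 1. Any spectrum outside $[-1,1]$ therefore consists of eigenvalues $\coth\beta$, with $\beta$ real. For such an eigenfunction $f$, set

$$\Omega(z)=\frac1{2\pi i}\int_{-\rho}^{\rho} f(y)\coth(y-z)\,dy,\qquad q(z)=\frac{\sinh(z-\rho)}{\sinh(z+\rho)} .$$

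Both functions have period $i\pi$. On the segment, the Plemelj relations $\Omega_+-\Omega_-=f$ and $\Omega_++\Omega_-=\mathcal Hf$ give $\Omega_+=e^{2\beta}\Omega_-$. The bounded function $q^{i\beta/\pi}$ has the inverse jump, so $\Omega q^{i\beta/\pi}$ continues across the segment. Its endpoint singularities are removable because $f\in L^2$. It is thus bounded and entire, hence a nonzero constant.

Now $\Omega(+\infty)=-\Omega(-\infty)$, while $q(\pm\infty)=e^{\mp2\rho}$. This forces $e^{4i\rho\beta/\pi}=-1$, so $|\beta|\ge\pi^2/4\rho$, which proves (8).

Since $\|f\|_2=\|\chi\|_2$, Eqs. (7) and (8) yield

$$F(T)-F(0)\le\sqrt{2\pi\coth(\pi^2/4\rho)}\;\|\chi\|_2\,L. \tag{9}$$

The assumption on the eigenvectors can now be dropped. Hermitian matrices with an eigenvector orthogonal to $s$ form a set of real codimension two. The flow (6) is affine, invertible, and Lipschitz in time, so almost every positive $V(0)$ gives a trajectory that avoids this set. By dominated convergence $F$ is continuous in $V$. Hence (9) holds for every positive $V(0)$.

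It remains to evaluate the change $\Delta\theta$ over the pulse. For $x>0$, let $K(x)$ be the number of $r_k$ exceeding $x$. For exact preparation of $|Z\rangle$, the spin wave is in vacuum at both ends, so $h=-\coth x$ at both ends. The eigenvalues of $V$ move from 1 to $e^{\pm2r_k}$, and thus $\Delta\theta(\mp x)=\pm\pi K(x)$.

Choose $\chi=-\mathrm{sgn}(x)K(|x|)$ on $[-\rho,\rho]$. Then $F(T)-F(0)=\pi\|\chi\|_2^2$, and (9) becomes

$$L^2\ge\pi\tanh\Big(\frac{\pi^2}{4\rho}\Big)\int_0^\rho K(x)^2dx .$$

The integral equals $\sum_k(2k-1)\min(r_k,\rho)$, which is the second bound in (2).

For a general output, let $\mathcal N_F$ count the eigenvalues of $V_F$ below $\zeta$. The Schur complement of $V_F-\zeta$ in $V-\zeta$ is $2\zeta/(h-1)$. Hence $\mathcal N-\mathcal N_F$ is 1 when $h<1$ and 0 when $h>1$, so

$$\pi/4<\theta-\pi\mathcal N_F<5\pi/4$$

for almost every $x$. The uncertainty relation $V_F\ge\pm J_F$, with $J_F$ the field block of $J$, implies $V_F\ge J_FV_F^{-1}J_F$. So $V_F$ also has at least $K(x)$ eigenvalues above $e^{2x}$, and the final value of $\theta(x)-\theta(-x)$ is below $\pi(N-2K+1)$. Its initial value exceeds $\pi N$, so

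$$\Delta\theta(-x)-\Delta\theta(x)\ge2\pi\big[K(x)-\tfrac12\big].$$

The previous argument now applies with $K$ replaced by $\max(K-\frac12,0)$, whose square is at least $K(K-1)$. This replaces $2k-1$ by $2k-2$ and completes the proof of (ii).

These bounds have a simple interpretation. The spin wave is linear, so it can distinguish pairs only by the frequency or time at which it serves them. The $k$th pair needs a detuning of order $k/T$, and its squeezing is of second order in the couplings. Weak pairs therefore cost $\sqrt r$ each rather than $r$. The phase $\theta$ makes this counting valid for arbitrary pulses and finite squeezing.

The comb can be refined to reach the upper bound in (3). Take distinct noninteger $\omega_k$ and let $Q(\omega)=\prod_k(\omega-\omega_k)$. Let $P$ be a monic polynomial of one higher degree with distinct integer roots. Define $\delta$ and $\sigma_k$ by

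$$\frac{P(\omega)}{Q(\omega)}=\omega-\delta-\sum_k\frac{\sigma_k}{\omega-\omega_k},\qquad \sigma_k=-\frac{P(\omega_k)}{Q'(\omega_k)} .$$

In the variables $e^{-i\omega_kt}O_k$ and $e^{-i\delta t}S$, Eq. (4) has constant coefficients, and its eigenfrequencies are the roots of $P$. These variables thus recur at $t=2\pi$. The spin wave only acquires a phase, and pair $k$ is transformed by

$$1+(e^{2\pi i\omega_k}-1)\,w_kw_k^\dagger J/\sigma_k .$$

It follows that $\sinh r_k=2|u_k||v_k||\sin\pi\omega_k|/|\sigma_k|$. Any $r_k\ge0$ can be chosen, at the cost

$$|w_k|^2=\sqrt{\sigma_k^2+4|u_k|^2|v_k|^2}=\Big|\frac{\sigma_k}{\sin\pi\omega_k}\Big|\sqrt{\sin^2\pi\omega_k+\sinh^2r_k}. \tag{10}$$

A tone with $r_k=0$ borrows a spare mode and returns it to vacuum. The choice $P=\omega(\omega-1)$, $\omega_1=\frac12$ gives the single-pair pulse of Refs. [5,6], with $L=\pi\sqrt{\cosh r}$.

We place the tones using an analytic function, in the spirit of broadband matching [15]. Put $\ell=\pi^2/4r$, fix $0<\ell_0<\ell$, and let $Y=\ell+1$. Choose a smooth even $\varphi\ge0$ such that $\int\varphi=\pi^2/2$, $\varphi\ge r$ on $[-\ell_0,\ell_0]$, and $\varphi>0$ exactly on $(-Y,Y)$. We take it to be a function supported in $[-\ell,\ell]$ plus a small multiple of a fixed bump on $(-Y,Y)$. On the strip $0\le\mathrm{Im}\,z\le\pi/2$, define

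$$\Psi(z)=\frac1\pi\int\varphi(y)\coth(y-z)\,dy,\qquad W=-\frac{\cosh z}{\sin\Psi(z)},\qquad \omega=\sinh z .$$

Inside the strip $\mathrm{Im}\,\Psi>0$, and on the real axis $\mathrm{Im}\,\Psi=\varphi$. For real $|z|\ge Y$, we have $\pi/2<|\Psi|<\pi$ if the bump is small, since $\coth1<2$. On the upper edge, $\Psi$ is real and strictly monotonic between $\pm\pi/2$.

The only zero of $\sin\Psi$ is therefore a simple one at $z=i\pi/2$, which $\cosh z$ cancels. Moreover, $W$ is invariant under $z\to i\pi-z$. As a function of $\omega$, it is thus analytic and free of zeros in the upper half plane, smooth up to the real axis, and asymptotic to $\omega$.

Write $\arg W(x)=\pi\vartheta(x)$ for real $x$. Then $\vartheta$ is smooth, equals 0 for $x\ge\sinh Y$, and equals 1 for $x\le-\sinh Y$. For an integer $E>\sinh Y$,

$$W(\omega)=(\omega+E)\exp\int_{-E}^{E}\frac{\vartheta(y)\,dy}{y-\omega}, \tag{11}$$

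because both sides have the same boundary phase and the same behavior at infinity.

For a large integer $\Lambda$, set $M=\Lambda E$ and $\vartheta_k=\vartheta(k/\Lambda)$. Choose

$$P=\prod_{|j|\le M}(\omega-j),\qquad \omega_k=k-\vartheta_k\quad(-M<k\le M).$$

These frequencies are increasing for large $\Lambda$. Assign $r_k=r$ when $|k|\le\Lambda\sinh\ell_0$, and $r_k=0$ otherwise. If a tone with $r_k=0$ has an integer frequency, it cancels a factor of $P$ and is omitted. If a tone with $r_k=r$ has an integer frequency, displace it slightly, which changes (10) arbitrarily little.

The reflection formula for the gamma function gives

$$\Big|\frac{\sigma_k}{\sin\pi\omega_k}\Big|=\frac{\Gamma(M+1+\omega_k)\,\Gamma(M+1-\omega_k)}{\pi\,\Gamma(M+k)\,\Gamma(M+1-k)}\prod_{j\ne k}\Big|1-\frac{\vartheta_k-\vartheta_j}{k-j}\Big|^{-1}.$$

Put $x=k/\Lambda$. Uniformly for $|x|\le\sinh Y$, the gamma ratio is asymptotic to $\Lambda(E+x)^{1-\vartheta(x)}(E-x)^{\vartheta(x)}$. The product tends to $\exp\int_{-E}^E[\vartheta(y)-\vartheta(x)]\,dy/(y-x)$. By (11), the whole expression is asymptotic to $\Lambda|W(x)|/\pi$.

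Also $|\sin\pi\omega_k|=|\mathrm{Im}\,W|/|W|$, and $r_k\le\varphi(z)$ at $x=\sinh z$. Hence (10) gives

$$|w_k|^2\le\frac{\Lambda}{\pi}\sqrt{(\mathrm{Im}\,W)^2+|W|^2\sinh^2\varphi}+o(\Lambda)=-\frac{\Lambda}{\pi}\cosh z\;\mathrm{Im}\cot\Psi+o(\Lambda).$$

The last step uses $|\sin\Psi|^2=\sin^2(\mathrm{Re}\,\Psi)+\sinh^2\varphi$. Summing over the tones, we find

$$L^2\le-4\pi\Lambda^2\int\mathrm{Im}\,(\cosh^2z\,\cot\Psi)\,dz+o(\Lambda^2).$$

Let $I=\int\varphi(y)\cosh2y\,dy$. The function $\cosh^2z\cot\Psi$ is analytic in the strip and real on its upper edge. It tends to $\pm I/2\pi$ as $\mathrm{Re}\,z\to\pm\infty$. Cauchy's theorem on a long rectangle shows that the integral equals $-I/2$. The pulse thus creates $R_0\sim2\Lambda\sinh\ell_0$ pairs with

$$\frac{L^2}{R_0^2}\le\frac{\pi I}{2\sinh^2\ell_0}+o(1).$$

As $\ell_0\to\ell$, we have $I\to r\sinh2\ell$, and the right side tends to $\pi r\coth\ell$.

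No additional fields are needed for the spare modes. For $R\gg M$, create the pairs in batches of $R_0$, borrowing modes from pairs that are still in vacuum. Finish the bounded number of remaining pairs with the balanced comb. Concatenating pulses also shows that $L_{\min}$ is subadditive in $R$, so $\tau(r)$ exists. The lower bound in (3) is (2) with $\rho=r$. This proves (iv).

These results have several consequences. First, the entanglement structure becomes programmable. The Bargmann function $\exp(\sum Z_{jl}z_jz'_l)$ factorizes across a bipartition exactly when no nonzero entry of $Z$ crosses it. Hence $|Z\rangle$ is genuinely $N$-partite entangled whenever the graph of $Z$ is connected, for any $N$.

Second, take $Z=i\tanh r\;B$ with $B$ real and orthogonal. With $x=a+a^\dagger$ and $p=-i(a-a^\dagger)$, every component of $p_a-Bx_b$ and $p_b-B^Tx_a$ has variance $2e^{-2r}$. These are the bipartite self-inverse cluster states, which include universal resources for one-way computing [16]. Their minimum area is $N\tau(r)/2+o(N)$.

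Third, parallel driving is substantially cheaper than working pair by pair. The table gives the area per pair for large $R$. Its last column is the smaller of $\sqrt{4\pi\sinh r}$ and $\pi\sqrt{\cosh r}$.

| Squeezing | Rate bound $r$ | $\tau(r)$ from Eq. (3) | Swaps, Eq. (5) | Repeated pulses of [4,5] |
|---|---|---|---|---|
| 6 dB | 0.69 | 1.471–1.475 | 2.26 | 3.06 |
| 10 dB | 1.15 | 1.875–1.929 | 2.72 | 4.14 |
| 15 dB | 1.73 | 2.199–2.468 | 3.30 | 5.35 |

At 10 dB and fixed duration, the refined comb needs about half the power of the swap sequence, and less than a quarter of that of repeated single-pair pulses. No pulse can reduce its area by more than 3%. For very strong squeezing, (2) and (5) give $r\le\tau\le r+\pi/2$, so the leading cost is determined in that limit too.

Finally, the results concern the single-mode, bosonic model of Ref. [1]. The constructions neglect loss and spin decoherence during the pulse. The lower bounds allow optical loss, but not spin decay, measurement, or feedback. The exact value of $\tau(r)$ within the window (3) remains open.

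In conclusion, one atomic spin wave can generate every state $|Z\rangle$ of any number of Stokes and anti-Stokes fields, regardless of its own initial state. The required pump area is determined within a universal factor for every such state. For many equally squeezed pairs it is $\sqrt{\pi r}$ per pair, with a relative correction of order at most $e^{-\pi^2/2r}$ at small $r$.
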